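\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eop}{\qquad\hspace*{\fill} $\blacksquare$\par\medskip}
\newcommand{\openeop}{\qquad\hspace*{\fill} $\square$\par\medskip}
\newcommand{\claim}[2]{\par\medskip\noindent\textbf{Claim #1.}\quad{\itshape #2}\par\medskip}
\newcommand{\pf}[1]{\par\medskip\noindent\textbf{#1:}\ }

\begin{document}

\title{\bf Best Monotone Degree Conditions\\ for Toughness Less Than One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a best monotone degree theorem for $t$-toughness for every real $t$
with $0<t<1$. Its hypothesis can be tested in quadratic time. We show that the
least number of Chv\'atal-type conditions expressing such a theorem on $n$
vertices is the number $s(n,t)$ of sinks, whether or not the conditions are
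weakly optimal, and we characterize the sinks. For fixed $t$ we find an
asymptotic formula for $s(n,t)$. In particular,
$\log s(n,t)\sim(\log n)^2/(2\log\frac1{1-t})$, whereas the previous lower
bound was linear in~$n$. We also determine $\log s(n,t)$ asymptotically as
$t\to0$, uniformly for $n\ge2/t$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and logarithms are natural. We write
$G\cup H$ for disjoint union, $G+H$ for join, and $\omega(G)$ for the number
of components of~$G$. An \emph{$n$-sequence} is a sequence of integers
$\pi=(d_1\le\dots\le d_n)$ between $0$ and $n-1$. It is \emph{graphical} if it
is the degree sequence of a graph, and then \emph{forcibly~$P$} if all such
graphs have property~$P$. We say that $\pi'$ \emph{majorizes}~$\pi$ if
$d'_i\ge d_i$ for all~$i$.

The model for the results we discuss is Chv\'atal's theorem.

\begin{thm}[\cite{C72}]
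A graphical $n$-sequence with $n\ge3$ is forcibly hamiltonian provided that
$d_i\ge i+1$ or $d_{n-i}\ge n-i$, for each $i$ with $1\le i<\frac12n$.
\end{thm}

Any disjunction $d_{i_1}\ge k_1\vee\dots\vee d_{i_r}\ge k_r$ is accordingly
called a \emph{Chv\'atal-type condition}.

Following \cite{C73}, a graph $G$ is \emph{$t$-tough} if
$|X|\ge t\,\omega(G-X)$ whenever $\omega(G-X)\ge2$. Among the degree sequences
of $n$-vertex graphs that are not $t$-tough, those that are maximal under
majorization are the \emph{sinks}. Let $s(n,t)$ be their number. A theorem
declaring certain graphical sequences forcibly $t$-tough is \emph{monotone} if
the declared set is closed upwards among graphical sequences. Such a theorem
cannot declare a sequence that is majorized by a sink. If it declares all other
graphical sequences, it is \emph{best monotone}.

This framework is due to Bauer, Broersma, van den Heuvel, Kahl and
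Schmeichel~\cite{BBHKS}. For $t\ge1$ they found a best monotone $t$-tough
theorem with fewer than $n$ Chv\'atal-type conditions. For $t<1$ they gave a
sufficient condition that is not best monotone, and the following bound, in
which $p$ is the partition function.

\begin{thm}[\cite{BBHKS}]\label{old}
If $k\ge2$ and $m\ge9$ are integers and $n=m(k+1)$, then
$s(n,1/k)\ge\dfrac{p(k-1)}{5(k+1)}\,n$.
\end{thm}

They deduced that a best monotone $1/k$-tough theorem needs at least this many
Chv\'atal-type conditions, provided each condition is \emph{weakly optimal}:
every sequence violating it, graphical or not, is majorized by a sink. They
left open what happens without this proviso, and what happens for conditions
of other forms. Theorem~\ref{old} is also the bound recorded in the
survey~\cite{survey}, and we know of no later improvement. For conditions on
the minimum degree alone, see~\cite{MW}.

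\medskip
We address these questions for all real $t\in(0,1)$. Section~\ref{s2} gives a
best monotone $t$-tough theorem with fewer than $n$ conditions, in which the
bounds are computed from the sequence. In Section~\ref{s3} we prove that
exactly $s(n,t)$ Chv\'atal-type conditions are needed, with no assumption of
weak optimality, and we describe all sinks. Section~\ref{s4} contains our main
result, an asymptotic formula for $s(n,t)$ with $t$ fixed. It implies
\[
s(n,t)=\exp\Bigl((1+o(1))\frac{(\log n)^2}{2\log(1/(1-t))}\Bigr).
\]
So the number of conditions is superpolynomial in the order of the graph as
soon as $t<1$. In Section~\ref{s5} we let $t=1/k\to0$ and find the asymptotic
value of $\log s(n,t)$ throughout the range $n\ge2k$. In the setting of
Theorem~\ref{old} with $m$ fixed, this value is $\pi\sqrt{2(m-1)k/3}$, while
Theorem~\ref{old} gives $\pi\sqrt{2k/3}$.

Throughout, $0<t<1$ and $n\ge3$, and we set
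\[
k=1/t,\qquad q=1-t,\qquad \kappa=1/\log(1/q).
\]
The number $k>1$ need not be an integer.

\section{A Best Monotone $t$-Tough Theorem for $t<1$}\label{s2}

Put $w(0)=2$ and $w(j)=\lfloor kj\rfloor+1$ for $j\ge1$. The function $w$ is
nondecreasing, and strictly increasing for $j\ge1$. A \emph{standard graph of
level~$j$} is an $n$-vertex graph
\[
K_j+(K_{c_1}\cup\dots\cup K_{c_w}),\qquad w=w(j),\quad 1\le c_1\le\dots\le c_w.
\]
We call the $K_{c_l}$ its \emph{cliques}, and its degree sequence a
\emph{standard sequence}. Vertices are numbered clique by clique, with those of
$K_j$ last. A vertex of $K_{c_l}$ has degree $c_l+j-1$, and exactly $j$
vertices have degree $n-1$. Thus the sequence determines $j$ and the~$c_l$.
A graph fails to be $t$-tough exactly when it is a spanning subgraph of a
standard graph. Hence the sinks are the maximal standard sequences.

Given an $n$-sequence $\pi$ and $0\le j<n$, cut the positions greedily into
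\emph{blocks} $(p_{l-1},p_l]$, by setting $p_0=0$ and
\[
p_l=\min\{\,p:\ p_{l-1}<p\le n,\ d_p\le p-p_{l-1}+j-1\,\},
\]
where $\min\emptyset=\infty$. Let $i_j=p_{w(j)-1}$. Related greedy scans of a
degree sequence have been used to bound the independence number
\cite{BCHN,Murphy}.

\begin{thm}\label{bm}
Let $\pi$ be a graphical $n$-sequence. If
\begin{equation}\label{cond}
i_j\ge n-j\quad\text{or}\quad d_{n-j}\ge n-i_j,\qquad
\text{for all $j\ge0$ with $j+w(j)\le n$},
\end{equation}
then $\pi$ is forcibly $t$-tough. This theorem is best monotone.
\end{thm}

Each $i_j$ is found in one pass through $\pi$, so \eqref{cond} can be tested in
$O(n^2)$ steps. By the next lemma, \eqref{cond} holds exactly when no standard
sequence majorizes~$\pi$. This proves Theorem~\ref{bm}.

\begin{lem}\label{greedy}
An $n$-sequence $\pi$ is majorized by a standard sequence of level $j$ if and
only if $i_j<n-j$ and $d_{n-j}<n-i_j$.
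\end{lem}

\pf{Proof} Let $w=w(j)$. Suppose the two inequalities hold. Take as cliques the
first $w-1$ blocks and the interval $(i_j,n-j]$, and join the last $j$
positions to all others. In this graph each position $p$ has degree at
least~$d_p$. Its sorted degree sequence therefore majorizes~$\pi$.

Conversely, let $\pi$ be majorized by the sequence of level $j$ with clique
orders $c_1\le\dots\le c_w$, and put $C_l=c_1+\dots+c_l$. If
$p_{l-1}\le C_{l-1}$, then $d_{C_l}\le c_l+j-1\le C_l-p_{l-1}+j-1$, so
$p_l\le C_l$. By induction $i_j\le n-j-c_w$. Consequently $i_j<n-j$ and
$d_{n-j}\le c_w+j-1<n-i_j$.\eop

\section{Chv\'atal-Type Conditions and Sinks}\label{s3}

We begin by removing the assumption of weak optimality.

\begin{thm}\label{number}
The least number of conditions in a best monotone $t$-tough theorem for
$n$-sequences whose hypothesis is a conjunction of Chv\'atal-type conditions is
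exactly $s(n,t)$.
\end{thm}

\pf{Proof} As observed in \cite{BBHKS}, it is enough to use one condition
$\bigvee_i(d_i\ge e_i+1)$ for each sink $(e_1,\dots,e_n)$.

In any such theorem, every sink violates some condition. Suppose distinct sinks
$\pi,\pi'$ violate the same one. Then so does every sequence majorized by
their termwise maximum $\pi\vee\pi'$. Let $G,G'$ be their standard graphs, of
levels $j\le j'$. We modify $G$ so that no degree decreases, some degree
increases, and each vertex $p$ has degree at most $\max\{d_p,d'_p\}$.

Suppose $j<j'$. The vertex $v=n-j$ lies in the last clique of $G$, and
$d'_v=n-1$. If $c_1=1$, then $d_1=j<j'\le d'_1$, and we join $1$ to~$v$. If
$c_1\ge2$, we delete the edge between $1$ and $2$ and join both of them to~$v$.

Suppose $j=j'$. Let $l$ be the largest index with $c_l\ne c'_l$; by symmetry
assume $c_l<c'_l$. The $l$th cliques of $G$ and $G'$ end at the same
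vertex~$v$. The vertices $v$ and $v-c_l$ both lie in the $l$th clique of~$G'$.
In $G$ they lie in different cliques and have smaller degree than in~$G'$. We
join them.

In each case the new degree sequence is majorized by $\pi\vee\pi'$, so the
theorem does not declare it. But it strictly majorizes a sink, so no sink
majorizes it. This is a contradiction.\eop

To describe the sinks, we encode a standard graph by a partition. Its
\emph{profile} $\mu=(a_1\le\dots\le a_m)$ consists of the positive numbers among
$c_1-1,\dots,c_{w-1}-1$. Note that the last clique is left out. Write
$A_i=a_1+\dots+a_i$, with $a_0=A_0=0$. Since $c_w-1=n-j-w(j)-A_m$, standard
sequences correspond bijectively to the pairs $(j,\mu)$ with
\begin{equation}\label{fit}
m\le w(j)-1\qquad\text{and}\qquad A_m+a_m\le n-j-w(j).
\end{equation}

For an integer $b\ge1$ put $r_i=\max\{1,a_i+1-b\}$. Starting from $\ell_0=0$,
define integers $\gamma_i,\ell_i$ by division with remainder:
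\begin{equation}\label{rec}
\ell_{i-1}+\min\{a_i,b\}=\gamma_ir_i+\ell_i,\qquad0\le\ell_i<r_i.
\end{equation}
Let $g_\mu(b)=\gamma_1+\dots+\gamma_m$. This will be the number of cliques
gained by raising the level by~$b$. Call $\mu$ \emph{$j$-stable} if, for all
$b\ge1$,
\begin{equation}\label{stable}
g_\mu(b)<w(j+b)-w(j).
\end{equation}

\begin{thm}\label{sinks}
The standard sequence of level $j$ and profile $\mu$ is a sink if and only if
$\mu$ is $j$-stable.
\end{thm}

\pf{Proof} Call the sequence $\pi$. A sequence of lower level has too few
entries $n-1$ to majorize~$\pi$. All standard sequences of level $j$ satisfy
$\sum_{p\le n-j}1/(d_p-j+1)=w(j)$, as in the equality case of the Caro--Wei
bound. So they are pairwise incomparable, a fact proved differently
in~\cite{BBHKS}. It remains to consider the levels $j+b$ with $b\ge1$. Put
$a=c_w-1\ge a_m$, and let $C=n-j-c_w$ be the number of vertices in the first
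$w(j)-1$ cliques.

Let $b\le a$. Then $C<n-j-b$ and $d_{n-j-b}=n-1-C$. By Lemma~\ref{greedy},
$\pi$ is majorized at level $j+b$ if and only if $i_{j+b}\le C$. In the greedy
scan at this level, a block closes at a vertex in a clique of order $c$ as soon
as its length is at least $\max\{1,c-b\}$. Each clique of order $1$ forms a
block. We have $a_i+1=r_i+\min\{a_i,b\}$, and the $r_i$ are nondecreasing. By
induction, exactly $1+\gamma_i$ blocks close in the clique corresponding
to~$a_i$, and $\ell_i$ vertices are carried over. So $w(j)-1+g_\mu(b)$ blocks
close by position~$C$. Hence $\pi$ is majorized at level $j+b$ if and only if
\eqref{stable} fails for~$b$.

Let $b>a$, so that $g_\mu(b)=A_m$. If any standard sequence of level $j+b$
exists, then
\[
A_m+a=n-j-w(j)\ge b+w(j+b)-w(j),
\]
and \eqref{stable} fails. Thus a $j$-stable profile gives a sink.

For the converse, it remains to show that a failure of \eqref{stable} at some
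$b>a$ implies a failure at some $b\le a$. If $a\ge1$, this follows from
$g_\mu(a)=A_m$. If $a=0$, then $\mu$ is empty and $n=j+w(j)$. Then $j\ge1$, and
\eqref{stable} never fails.\eop

Stability is close to a simpler property. Call a sequence $(a_1,\dots,a_m)$ of
positive integers, not necessarily nondecreasing, \emph{admissible} if
$A_i<ka_i$ for all~$i\ge1$. Equivalently, $A_{i-1}<qA_i$. It follows that
\begin{equation}\label{growth}
A_i\ge q^{1-i}\qquad\text{and}\qquad a_i>tq^{1-i}.
\end{equation}
For $t=\frac12$, each term must exceed the sum of the earlier ones, which is a
strict version of the non-squashing condition in~\cite{SS}. For a partition,
let $A(v)$ denote the sum of the parts that are at most~$v$.

\begin{lem}\label{tools}
Let $\mu=(a_1\le\dots\le a_m)$ be a partition and let $j\ge1$.
\begin{itemize}
\item[(i)] If $\mu$ is $j$-stable, then $\mu$ is admissible and its initial
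segments are $j$-stable.
\item[(ii)] If $\mu$ is admissible and $A(M)\le k(M-4\sqrt M)$ for
$M=b+\sqrt b$, then \eqref{stable} holds for~$b$.
\item[(iii)] If all parts exceed $20$ and $A_i\le k(a_i-4\sqrt{a_i})$ for all
$i$, then $\mu$ is $j$-stable.
\item[(iv)] For each $b$ there is $I=I(b,t)$ such that, for admissible $\mu$,
the value $g_\mu(b)$ is unchanged by deleting the parts $a_i$ with $i>I$.
\end{itemize}
\end{lem}

\pf{Proof} All $\gamma_i$ are nonnegative, and $\gamma_i=a_i$ when $a_i\le b$.
So initial segments inherit stability, and stability gives
$A_i\le g_\mu(a_i)\le w(j+a_i)-w(j)-1<ka_i$. This is~(i).

By \eqref{rec}, $\ell_i\le ib$, and $\gamma_i=0$ when $r_i>ib$. So (iv) follows
from~\eqref{growth}.

Since the $r_i$ are nondecreasing, $\sum_i(\ell_{i-1}-\ell_i)/r_i\le0$. Hence
$g_\mu(b)\le\sum_i\min\{a_i,b\}/r_i$. Let $M>b$ and $\psi(v)=b/(v(v-b))$. An
admissible partition has $A(v)\le kv$, so
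\begin{align}
g_\mu(b)&\le A(M)+\sum_{a_i>M}a_i\psi(a_i)
\le A(M)+k\int_M^\infty v\,(-\psi'(v))\,dv\notag\\
&=A(M)+\frac{kb}{M-b}+k\log\frac M{M-b}\le A(M)+\frac{2kb}{M-b}.\label{gain}
\end{align}
Also $w(j+b)-w(j)\ge\lfloor kb\rfloor$. In (ii), \eqref{gain} gives
$g_\mu(b)\le kb-k\sqrt b<\lfloor kb\rfloor$, as required.

For (iii) with $b\le16$, take $M=20$ in \eqref{gain} to get
$g_\mu(b)\le kb/2<\lfloor kb\rfloor$. For $b>16$ apply (ii), noting that
$v-4\sqrt v$ is positive and increasing for $v\ge20$.\eop

\section{The Number of Conditions for Fixed $t$}\label{s4}

In this section $t$ is fixed, and implied constants may depend on it.

\begin{thm}\label{main}
Let $0<t<1$, and put $x=n/(1-t^2)$ and $u=\kappa\log\dfrac{x}{\kappa\log x}$.
There is a positive continuous function $\Phi_t$ of period $1$ such that, as
$n\to\infty$,
\[
s(n,t)=\bigl(\Phi_t(u)+o(1)\bigr)\,Q(n),\qquad\text{where}\quad
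Q(n)=\frac{x^{\kappa}}{\sqrt{\log x}}\,\exp\Bigl(\frac{u(u+1)}{2\kappa}\Bigr).
\]
In particular, $\log s(n,t)\sim\frac\kappa2(\log n)^2$.
\end{thm}

The function $\Phi_t$ is given by \eqref{Phi} below. Formulas of this shape go
back to the work of Mahler~\cite{Mahler} and de Bruijn~\cite{dB} on partitions
into powers of an integer. We borrow from Mahler the comparison with the series
$\sum_m q^{m(m-1)/2}x^m/m!$.

\pf{Proof of Theorem \ref{main}} For $j\ge1$ we have
$w(j+b)-w(j)=\lfloor\{kj\}+kb\rfloor$, where braces denote the fractional part.
So $\mu$ is $j$-stable exactly when $\{kj\}\ge\sup_b(g_\mu(b)+1-kb)$. The
sequence $\{kj\}$ is periodic if $k$ is rational, and equidistributed
otherwise. In both cases there are numbers $\delta(\mu)\in[0,1]$ with
\begin{equation}\label{density}
|\{\,1\le j\le J:\ \text{$\mu$ is $j$-stable}\,\}|=(\delta(\mu)+o(1))J
\qquad(J\to\infty),
\end{equation}
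uniformly in~$\mu$. Set $\delta=0$ on sequences that are not nondecreasing.
Write $v_+=\max\{v,0\}$. In view of \eqref{fit}, we need to estimate, for
$\chi=\delta$ and $\chi=1$, the sum
\[
W_n(\chi)=\sum_{m\ge1}\ \sum_{(a_1,\dots,a_m)\ \mathrm{admissible}}
\chi(a_1,\dots,a_m)\,(n-A_m-a_m)_+ .
\]

We first turn the inner sum into an integral. Given positive reals
$\xi_1,\xi_2,\dots$, define
\[
A_i=\lfloor A_{i-1}/q\rfloor+\lceil q^{-i}\xi_i\rceil,\qquad a_i=A_i-A_{i-1}.
\]
The resulting sequence is admissible, and each admissible sequence of length
$m$ comes from a box of volume $q^{m(m+1)/2}$ in $(0,\infty)^m$. Put
\[
S_i=\xi_1+\dots+\xi_i,\quad y_i=q^iA_i,\quad z_i=y_i-y_{i-1},\quad
\delta_i=\delta(a_1,\dots,a_i).
\]
Then $\delta_1\ge\delta_2\ge\cdots$ by Lemma~\ref{tools}(i), and
\begin{equation}\label{round}
z_i>0,\qquad|z_i-\xi_i|\le q^i,\qquad|y_i-S_i|\le k.
\end{equation}
Let $\lambda=2/(1+t)\in(1,2)$. For $R>0$ define
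\[
I_m(\chi,R)=\frac{\lambda\,(m+1)!}{R^{m+1}}
\int_{(0,\infty)^m}\chi\cdot(R-y_{m-1}-\lambda z_m)_+\,d\xi .
\]
We have $n-A_m-a_m=(1+t)q^{-m}(q^{m+1}x-y_{m-1}-\lambda z_m)$. With
$T_m=q^{m(m-1)/2}x^m/m!$, this gives
\begin{equation}\label{W}
W_n(\chi)=\tfrac12q(1+t)^2\sum_{m\ge1}T_{m+1}\,I_m(\chi,q^{m+1}x).
\end{equation}
We shall repeatedly use the identity
$\int_{(0,\infty)^r}(V-S_r)_+\,d\xi=V_+^{r+1}/(r+1)!$.

\claim1{$I_m(1,R)$ is bounded, uniformly in $m\ge1$ and $R>0$.}

\pf{Proof} We have $z_i\ge(\xi_i-q^i)_+$ for all $i$, and
$z_1\ge q+(\xi_1-q)_+$. So we may assume $R>q$. Split the integral according
to the set $B$ of indices with $\xi_i\le q^i$. With $\rho=(m+1)/R$ we get
\[
I_m(1,R)\le\frac{\lambda(m+1)!}{R^{m+1}}\sum_B
\frac{(R-q)^{m+1-|B|}}{(m+1-|B|)!}\prod_{i\in B}q^i
\le\lambda e^{-q\rho}\prod_{i\ge1}(1+e\rho q^i).
\]
Here we used $(1-q/R)^{m+1-|B|}\le e^{-q\rho+|B|}$. Since
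$\log(1+v)\le\sqrt v$, the last product is $e^{O(\sqrt\rho)}$.\openeop

Next we show that stability is usually decided by the first few parts. Call a
finite or infinite sequence $\xi$ \emph{$L$-regular} if $S_L\le L^4$ and
\[
q^{i/4}\le\xi_i\le\sqrt i\quad\text{and}\quad S_i\ge i^{2/3},
\qquad\text{for all indices $i>L$.}
\]

\claim2{Let $L$ be sufficiently large. If $\xi$ is $L$-regular, then
\begin{equation}\label{good}
A_i\le k(a_i-4\sqrt{a_i})\qquad\text{and}\qquad a_i\le a_{i+1}
\end{equation}
for $i>L$, whenever the terms are defined. Moreover, there is $L'>L$, depending
only on $L$ and $t$, such that $\delta_m=\delta_{L'}$ for every $L$-regular
$\xi$ of length $m\ge L'$.}

\pf{Proof} Direct calculation gives
\[
ka_i-A_i=kq^{1-i}z_i,\qquad q^{i+1}(a_{i+1}-a_i)=t^2y_i+z_{i+1}-q^2z_i.
\]
As $a_i\le q^{-i}y_i$, the inequalities \eqref{good} follow from
\begin{equation}\label{good2}
q^{1-i/2}z_i\ge4\sqrt{y_i}\qquad\text{and}\qquad t^2y_i+z_{i+1}\ge q^2z_i.
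\end{equation}
For $i>L$ with $L$ large, \eqref{round} gives
$\frac12q^{i/4}\le z_i\le\sqrt i+1$ and $i^{2/3}-k\le y_i\le2i^4$. These bounds
imply~\eqref{good2}.

For the second assertion we may assume $a_1\le\dots\le a_{L+1}$, since otherwise
both densities vanish. Then $\mu=(a_1,\dots,a_m)$ is a partition, and
$A_L\le2L^4q^{-L}$. Let $b\ge b_0:=\max\{64,4L^4q^{-L}\}$ and $M=b+\sqrt b$.
Either $A(M)\le A_L\le M/2\le M-4\sqrt M$, or $A(M)=A_i$ for some $i>L$ with
$a_i\le M$. In the second case \eqref{good} gives $a_i>16$ and
$A(M)\le k(M-4\sqrt M)$. By Lemma~\ref{tools}(ii), \eqref{stable} holds for all
$b\ge b_0$ and $j\ge1$. By Lemma~\ref{tools}(iv), we can choose $L'>L$ so that
the parts after $a_{L'}$ do not affect $g_\mu(b)$ for any $b<b_0$. Then $\mu$ is
$j$-stable exactly when $(a_1,\dots,a_{L'})$ is.\openeop

For $\rho>0$, let $\xi_1,\xi_2,\dots$ be independent exponential random
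variables of rate~$\rho$, and define
\[
Z_L(\rho)=\int_{(0,\infty)^L}\delta_L\,\rho^Le^{-\rho y_L}\,d\xi
=\mathbb E\bigl[\delta_L\,e^{-\rho(y_L-S_L)}\bigr],\qquad
Z(\rho)=\lim_{L\to\infty}Z_L(\rho).
\]
The limit exists by bounded convergence, since $\delta_L$ is monotone and
$y_L-S_L$ is bounded and convergent by~\eqref{round}.

\claim3{If $m\to\infty$ and $(m+1)/R\to\rho\in(0,\infty)$, then
$I_m(\delta_m,R)\to Z(\rho)$. The function $Z$ is bounded, continuous and
positive.}

\pf{Proof} Fix $L$. By \eqref{round}, $y_{m-1}+\lambda z_m$ differs from
$y_L+\sum_{L<i<m}\xi_i+\lambda\xi_m$ by at most $\eta=2kq^L$. Integrating out
$\xi_{L+1},\dots,\xi_m$, we see that $I_m(\delta_L,R)$ lies between the two
numbers
\[
\frac{(m+1)!}{(m+1-L)!\,R^L}\int_{(0,\infty)^L}\delta_L
\Bigl(1-\frac{y_L\pm\eta}R\Bigr)_+^{m+1-L}d\xi .
\]
For large $m$ the integrands are $O(e^{-\rho S_L/2})$. By dominated convergence,
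\begin{equation}\label{sandwich}
e^{-2k\rho q^L}Z_L(\rho)\le\liminf I_m(\delta_L,R)\le\limsup I_m(\delta_L,R)
\le e^{2k\rho q^L}Z_L(\rho).
\end{equation}

Now give $(0,\infty)^m$ the probability density proportional to $(R+k-S_m)_+$.
By \eqref{round}, for large $m$ every event $\mathcal E$ satisfies
\[
I_m(\mathbf 1_{\mathcal E},R)\le\lambda(1+k/R)^{m+1}\,\mathbb P(\mathcal E)
\le2e^{2k\rho}\,\mathbb P(\mathcal E).
\]
Under this law, $S_1,\dots,S_m$ are the $m$ smallest of $m+1$ independent
uniform points in $[0,R+k]$, and each $\xi_i$ is distributed as~$S_1$. Thus,
for large $m$,
\[
\mathbb P(S_i\le v)\le\frac{(2\rho v)^i}{i!},\quad
\mathbb P(\xi_i\le v)\le2\rho v,\quad
\mathbb P(\xi_i>v)\le e^{-\rho v/2},\quad
\mathbb E S_L\le\frac{2L}\rho.
\]
The same four bounds hold for the independent exponential variables. By the
union bound and Markov's inequality, in either model the event
\begin{equation}\label{event}
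\text{$\xi$ is $L$-regular and $S_L\le L^2$}
\end{equation}
fails with probability at most $\varepsilon_L$, where $\varepsilon_L$ does not
depend on $m$ and tends to $0$ as $L\to\infty$. Claim~2 now gives
\[
0\le I_m(\delta_{L'},R)-I_m(\delta_m,R)\le2e^{2k\rho}\varepsilon_L
\]
for large~$m$. Apply \eqref{sandwich} with $L'$ in place of $L$, and let
$L\to\infty$. This proves the convergence. It holds along every sequence with
$(m+1)/R\to\rho$, so it is locally uniform in $\rho$ and $Z$ is continuous.
Claim~1 shows that $Z$ is bounded.

For positivity, work with the independent variables and fix a large~$L$. Then
\eqref{event} has positive probability. A sequence satisfying \eqref{event}
stays $L$-regular when its first $L$ terms are replaced by any numbers in
$[L^2,L^2+1]$. So by independence there is positive probability that $\xi$ is
$L$-regular and $\xi_1,\dots,\xi_L\in[L^2,L^2+1]$. On this event,
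$L^2-1\le z_i\le L^2+2$ and $y_i\le2iL^2$ for $i\le L$. Since $q^{i/2}\sqrt i$
is bounded, the first inequality of \eqref{good2} holds for $i\le L$. The second
holds because $z_{i+1}\ge q^2z_i$ for $i<L$, and $t^2y_L\ge z_L$. Together with
Claim~2, this gives \eqref{good} for all~$i$. Also $a_1>20$. By
Lemma~\ref{tools}(iii), every $\delta_m$ equals $1$ on this event. Hence
$Z(\rho)>0$.\openeop

\claim4{We have $W_n(1)=O(Q(n))$ and
$W_n(\delta)=(k+1)(\Phi_t(u)+o(1))Q(n)$, where
\begin{equation}\label{Phi}
\Phi_t(u)=\frac{t(1-t^2)}{2\sqrt{2\pi\kappa}}
\sum_{v\in\mathbb Z-u}Z(q^{-v})\,q^{v(v-1)/2}.
\end{equation}}

\pf{Proof} Put $\Lambda=\kappa\log x$, so that $x=\Lambda q^{-u}$ and
$u=\Lambda-\kappa\log\Lambda$. If $v=m-u$ is bounded, then
$m=\Lambda+O(\log\Lambda)$, and Stirling's formula gives
$\Lambda^m/m!\sim e^\Lambda/\sqrt{2\pi\Lambda}$. Therefore
\[
T_m=q^{v(v-1)/2-u(u+1)/2}\,\frac{\Lambda^m}{m!}
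\sim\frac{Q(n)}{\sqrt{2\pi\kappa}}\,q^{v(v-1)/2},\qquad
\frac m{q^mx}\sim q^{-v}.
\]
The ratio $T_m/T_{m-1}=q^{m-1}x/m$ decreases with $m$, and is asymptotic to
$q^{v-1}$ for bounded~$v$. So both tails of $\sum T_m$ decay geometrically, and
\[
\lim_{V\to\infty}\ \limsup_{n\to\infty}\ \frac1{Q(n)}\sum_{|m-u|>V}T_m=0.
\]
In \eqref{W}, apply Claim~3 to the terms with $|m+1-u|\le V$ and Claim~1 to the
others. Letting $V\to\infty$ gives the formula for $W_n(\delta)$. Claim~1 alone
gives the bound on $W_n(1)$.\openeop

By Claim~3, $\Phi_t$ is positive and continuous, and it clearly has period~$1$.

It remains to count the sinks, using Theorem~\ref{sinks}. At most $2n$ of them
have level $0$ or an empty profile. By Lemma~\ref{tools}(i), each of the others
has an admissible profile $\mu$, with $D:=n-A_m-a_m\ge0$. For such a $\mu$ we
have $m=O(\log n)$ by \eqref{growth}. So the set of $j\ge1$ satisfying
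\eqref{fit} differs from the set of integers in $[1,D/(k+1)]$ in $O(\log n)$
elements. Fix $\varepsilon>0$. By \eqref{density}, the number of sinks of
positive level with profile $\mu$ is $\delta(\mu)D/(k+1)$, with error at most
$\varepsilon D+O_\varepsilon(\log n)$.

Let $n'=\lceil(\log n)^2\rceil$. Each of these profiles contributes at least
$n'$ to $W_{n+n'}(1)$, and $Q(n+n')\sim Q(n)$. So there are
$O(Q(n)/(\log n)^2)$ of them. Summing over $\mu$ gives
\[
\Bigl|s(n,t)-\frac{W_n(\delta)}{k+1}\Bigr|
\le2n+\varepsilon W_n(1)+O_\varepsilon\Bigl(\frac{Q(n)}{\log n}\Bigr).
\]
Since $\varepsilon$ is arbitrary, Claim~4 completes the proof.\eop

\section{The Number of Conditions as $t\to0$}\label{s5}

We turn to the limit $k\to\infty$ studied in~\cite{BBHKS}. From now on $x$ and
$y$ are real variables. For $\beta>0$ let
\[
f_\beta(x)=\min\Bigl\{\frac1x,\frac1{e^{\beta x}-1}\Bigr\},\qquad
H(f)=\log(1+f)+f\log(1+1/f).
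\]
The function $xf_\beta(x)$ is nonincreasing and at most~$1$. Its integral over
$(0,\infty)$ decreases continuously and strictly from $\infty$ to $0$ as $\beta$
increases. So we may define a continuous increasing function $h$ on
$(0,\infty)$ by
\[
h(y)=\int_0^\infty H(f_\beta(x))\,dx,\qquad\text{where}\quad
y=\int_0^\infty xf_\beta(x)\,dx.
\]

\begin{thm}\label{small}
As $k\to\infty$ through real values, uniformly for $n\ge2k$,
\[
\log s(n,1/k)=(1+o(1))\,k\,h\Bigl(\frac{n-k}{k^2}\Bigr).
\]
\end{thm}

The function $h$ satisfies
\begin{equation}\label{h}
h(y)=\pi\sqrt{2y/3}\quad\text{for $y\le\pi^2/6$},\qquad
h(y)\sim\tfrac12(\log y)^2\quad\text{as $y\to\infty$}.
\end{equation}
Indeed, for $\beta\ge1$ we have $f_\beta(x)=1/(e^{\beta x}-1)$, which gives
$y=\pi^2/(6\beta^2)$ and $h(y)=\pi^2/(3\beta)$. For $\beta\to0$, let
$X\to\infty$ be the positive root of $e^{\beta X}=1+X$. Then $f_\beta(x)=1/x$
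for $x\le X$, and $f_\beta(x)\le2e^{-\beta x}$ for $x\ge X$. The range $x\ge X$
contributes $O(X/\log X)$ to $y$ and $O(1)$ to $h(y)$. Hence $y\sim X$ and
$h(y)=\int_0^XH(1/x)\,dx+O(1)\sim\frac12(\log X)^2$.

Thus $\log s(n,1/k)\sim\pi\sqrt{2(n-k)/3}$ for $2k\le n\le\pi^2k^2/6$, and
$\log s(n,1/k)\sim\frac k2(\log(n/k^2))^2$ when $n/k^2\to\infty$.

\pf{Proof of Theorem \ref{small}} Put $N=n-k$ and $y=N/k^2$.

\claim1{There are at most $e^{kh(y)}$ admissible partitions with sum at
most~$N$.}

\pf{Proof} Let $f=f_\beta$ correspond to $y$, and put
\[
\psi(x)=\frac{\log(1+1/f(x))}x=\max\Bigl\{\beta,\frac{\log(1+x)}x\Bigr\}.
\]
This function is bounded and nonincreasing, and equals $\beta$ for large~$x$.
Where $\psi(x)>\beta$ we have $xf(x)=1$. A partition as in the claim has
$A(kx)\le k^2x$, so
\begin{align*}
\sum_i\log\Bigl(1+\frac1{f(a_i/k)}\Bigr)
&=\frac1k\Bigl(\beta A_m+\int_0^\infty A(kx)(-\psi'(x))\,dx\Bigr)\\
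&\le k\Bigl(\beta y+\int_0^\infty(\psi-\beta)\,dx\Bigr)
=k\int_0^\infty f\log(1+1/f)\,dx.
\end{align*}
Give every partition the weight $\prod_i(1+1/f(a_i/k))^{-1}$. Those we are
counting have weight at least $\exp(-k\int f\log(1+1/f))$. The total weight of
all partitions is $\prod_{a\ge1}(1+f(a/k))\le\exp(k\int\log(1+f))$, because $f$
is decreasing. The claim follows.\openeop

By Theorem~\ref{sinks} and Lemma~\ref{tools}(i), each sink of positive level has
a profile counted in Claim~1. At most $n$ sinks have level~$0$. So
$s(n,1/k)\le2ne^{kh(y)}$. Since $n\le2N=2k^2y$, \eqref{h} shows that
$\log n=o(kh(y))$. This proves the upper bound.

For the lower bound put $K=\min\{k,\sqrt N\}$ and $Y=N/K^2\ge1$. Then
$K\to\infty$, and $Kh(Y)=kh(y)$ by~\eqref{h}. By passing to subsequences we may
assume that $Y\to Y_0\in[1,\infty]$. Fix a small $\varepsilon>0$. We use a
function $f$ and points $x_i=x_0(1+\varepsilon)^i$, $0\le i\le r$, chosen as
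follows.
\begin{itemize}
\item If $Y_0<\infty$, let $f=f_\beta$ correspond to $Y_0$, let
$x_0=\varepsilon$, and let $r$ be least with $x_r\ge1/\varepsilon$.
\item If $Y_0=\infty$, let $f(x)=1/x$, let $x_0=1$, and let $r$ be greatest
with $x_r\le Y$.
\end{itemize}
Put $\Delta_i=x_i-x_{i-1}$ and
$m_i=\lfloor(1-3\varepsilon)Kf(x_i)\Delta_i\rfloor$. Let $\mathcal F$ be the set
of partitions with exactly $m_i$ parts in $(Kx_{i-1},Kx_i]$ for $1\le i\le r$,
and no other parts.

\claim2{For large $k$, each $\mu\in\mathcal F$ is the profile of a sink.}

\pf{Proof} A part $a$ in the $i$th interval satisfies
\[
A(a)\le(1-3\varepsilon)K^2\sum_{l\le i}x_lf(x_l)\Delta_l
\le(1-3\varepsilon)K^2x_i\le(1-\varepsilon)ka.
\]
All parts exceed $Kx_0\to\infty$. So by Lemma~\ref{tools}(iii), $\mu$ is
$j$-stable for every $j\ge1$.

Let $\mu$ have $m$ parts. Since $xf(x)$ is nonincreasing,
\[
A_m\le(1-3\varepsilon)K^2\int_{x_0}^{x_r}xf(x)\,dx\le(1-\varepsilon)N.
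\]
Also $a_m+2m+2=O_\varepsilon(KY)=o(N)$. Take $j=\lfloor m/k\rfloor+1$. Then
$w(j)>m$ and $j+w(j)\le2m+k+2$. Hence \eqref{fit} holds, and
Theorem~\ref{sinks} applies.\openeop

It remains to estimate $|\mathcal F|$. If $Y_0<\infty$, counting multisets in
each interval by Stirling's formula gives
\[
\frac1K\log|\mathcal F|\to\sum_{i=1}^r\Delta_i\,H\bigl((1-3\varepsilon)f(x_i)\bigr).
\]
By dominated convergence, this sum tends to $h(Y_0)$ as $\varepsilon\to0$.

If $Y_0=\infty$, every $m_i$ equals
$m_*=\lfloor(1-3\varepsilon)\varepsilon K/(1+\varepsilon)\rfloor$. For large $K$
the $i$th interval contains at least $m_*x_{i-1}$ integers. It therefore has at
least $(m_*x_{i-1})^{m_*}/m_*!\ge x_{i-1}^{m_*}$ multisets of size~$m_*$. So
\[
\log|\mathcal F|\ge m_*\binom r2\log(1+\varepsilon)
\ge(1-4\varepsilon-o(1))\,\frac K2(\log Y)^2,
\]
and $\frac12(\log Y)^2\sim h(Y)$ by~\eqref{h}.

In both cases, letting $\varepsilon\to0$ yields
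$\log s(n,1/k)\ge(1-o(1))Kh(Y)$, as required.\eop

\end{document}
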